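\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Pc{\mathcal{P}}
\def\Tc{\mathcal{T}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$}
\def\epR{\hbox{ }\hfill$\lozenge$}
\allowdisplaybreaks

\begin{document}

\title{Online quadratic matching in the plane:\\ sharp asymptotics with excess supply and lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the online assignment of $n$ independent random requests in a planar domain $D$ to $n+s$ random servers. The cost is locally a squared distance, and the next $b$ requests are seen in advance. We determine the optimal expected cost up to $o(\log^2n)$, uniformly in $s,b\le n$. For the squared Euclidean distance and $s=b=0$, it is asymptotic to $|D|\log^2n/(8\pi)$, which is $\frac14\log n$ times the offline optimum. With $s=n^a$ spare servers, the constant $1/(8\pi)$ becomes $(1-2a^2)/(8\pi)$ for $a\le1/2$ and $(1-a)^2/(4\pi)$ for $a\ge1/2$. We also obtain the leading term of the optimal regret in two-dimensional feature-based dynamic matching. These results are online counterparts of the theorem of Ambrosio, Stra and Trevisan \cite{AST}.
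\end{abstract}

\section{Introduction}

Online matching of random points is a basic model for platforms that serve a stream of customers from a limited stock of providers, see \cite{GGPW}, \cite{AALS}, \cite{Kanoria}, \cite{CKKZ}. The providers (servers) are present from the start, and each customer (request) must be assigned on arrival. The location of a point may be a physical position or a vector of features. One would like to know the price of ignoring future requests, and how much of it is recovered by spare servers or advance information.

This paper answers these questions at leading order in dimension two, for costs that behave like a squared distance near the diagonal. Such costs also govern matching with a scalar-product reward.

The offline problem is well understood. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found the logarithmic correction which is specific to the plane. For squared distances, the optimal total cost of matching two uniform samples of size $n$ in the unit square is asymptotic to $\log n/(2\pi)$. This was predicted in \cite{CLPS}, proved in \cite{AST}, and extended to Lipschitz domains and H\"older densities in \cite{AGT}, following \cite{BC}. See \cite{AGGT} and \cite{Xu} for recent sharp offline results, the latter for two different distributions.

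In the online problem with distance cost, Kanoria \cite{Kanoria} showed that ignorance of the future costs only a constant factor in the regimes he treats, with or without excess supply. His planar bound for small excess relies on \cite{HPZ}. The Fair-Bias policy of Gupta, Guruganesh, Peng and Wajc \cite{GGPW} is now known to be constant-competitive in every metric space, see \cite{FK}, \cite{FMV}. Squared distances and scalar products were studied by Chen, Kanoria, Kumar and Zhang \cite{CKKZ}. The cost of their policy SOAR is a sum of offline costs, and it is optimal up to logarithmic factors. For squared distances in the plane this sum has order $\log^2n$, while the offline lower bound has order $\log n$. To our knowledge, the literature contains no better lower bound, and no sharp constant for this online problem.

Our first result (Theorem \ref{T:lower}) is a lower bound for all policies and all placements of the servers. We let an opponent charge prices for the servers, revised after each request so as to form a martingale. This is Kantorovich duality combined with the martingale penalties of Rogers \cite{Rogers} and of Brown, Smith and Sun \cite{BSS}. Our prices are built from heat-regularized Green functions, as in \cite{AST}, with two cut-offs that depend on the remaining horizon and on the excess supply.

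Our second result (Theorem \ref{T:upper}) is a policy which attains this bound. It applies the Fair-Bias rule inside the cells of a partition, and refines the partition as the horizon shrinks. Dyadic cells, and the observation that spare servers absorb large-scale imbalances, already appear in \cite{Kanoria}. Here the schedule of refinements has to be tuned to give the exact constant.

Together the two bounds give the optimal cost (Theorem \ref{T:main}). As a function of the excess supply, it changes form at $s=\sqrt n$. In the balanced case Fair-Bias is asymptotically optimal, and SOAR loses a factor two. We also close the logarithmic gap in the planar model of \cite{CKKZ} with a regular Brenier map, and identify the constant (Corollary \ref{C:feature}).

Section \ref{S:form} sets up the problem. Sections \ref{S:lower} and \ref{S:upper} contain the lower and the upper bound. Section \ref{S:main} states the resulting asymptotics and their consequences. The offline estimates that we need are derived from \cite{AGT} in the Appendix.

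\section{Formulation of the online matching problem}\label{S:form}

Let $D\subset\R^2$ be a bounded connected open set with Lipschitz boundary. Let $\rho$ be a probability density on $D$, identified with the corresponding measure, and let $c\colon\bar D\times\bar D\to[0,\infty)$ be a cost function. The following assumptions are in force throughout.

\vspace{2mm}

\noindent{\bf (A1)} The density $\rho$ is H\"older continuous and strictly positive on $\bar D$.

\vspace{2mm}

\noindent{\bf (A2)} The cost $c$ is continuous, and $c(x,y)>0$ for $x\ne y$. There is a continuous field $A$ of symmetric positive definite matrices on $\bar D$ such that, uniformly as $|y-x|\to0$,
\[
c(x,y)=(y-x)\cdot A(x)(y-x)+o(|y-x|^2).
\]

We set $B(x)=A(x)^{1/2}$ and, for a Borel set $Q\subset D$,
\[
|Q|_c=\int_Q\sqrt{\det A(x)}\,dx .
\]
For $c(x,y)=|x-y|^2$ this is the area $|Q|$.

\begin{Lemma}
There are constants $c_0,c_1>0$ and, for every $\eps>0$, a constant $C_\eps$ such that, for all $x,y,z\in\bar D$,
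\begin{gather}
c_0|x-y|^2\le c(x,y)\le c_1|x-y|^2,\label{comp}\\
c(x,z)\le(1+\eps)c(y,z)+C_\eps|x-y|^2,\qquad c(x,z)\le(1+\eps)c(x,y)+C_\eps|y-z|^2.\label{tri}
\end{gather}
\end{Lemma}
\textbf{Proof.}
The bounds \eqref{comp} follow from {\bf (A2)} near the diagonal and from compactness elsewhere. We prove the first inequality in \eqref{tri}; the second is symmetric. By {\bf (A2)}, there are $r,\eta>0$ such that $c(x,z)\le(1+\eps)c(y,z)$ whenever $|x-y|\le\eta|y-z|$ and $|y-z|\le r$. After decreasing $\eta$, this also holds for $|y-z|>r$, because $c$ is uniformly continuous and $c(y,z)\ge c_0r^2$. If instead $|x-y|>\eta|y-z|$, then $c(x,z)\le c_1(1+1/\eta)^2|x-y|^2$.
\ep

\vspace{3mm}

Fix integers $n\ge2$ and $0\le s,b\le n$, where $s$ is the excess supply and $b$ the lookahead. The servers are random points $Y=(Y_1,\dots,Y_{n+s})$ of $\bar D$, and $U$ denotes the private randomness of the decision maker. The requests $X_1,\dots,X_n$ are i.i.d.\ with law $\rho$, and independent of $(Y,U)$. For $t\ge0$, let $\Fc_t=\sigma(Y,U,X_1,\dots,X_{t\wedge n})$.

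\begin{Definition}
A policy is a family $\iota=(\iota_1,\dots,\iota_n)$ of distinct random labels in $\{1,\dots,n+s\}$ such that $\iota_t$ is $\Fc_{t+b}$-measurable for every $t$. Its cost is
\[
J(\iota)=\E\Big[\sum_{t=1}^nc(X_t,Y_{\iota_t})\Big].
\]
The value $V(n,s,b)$ is the infimum of $J(\iota)$ over all policies when the servers are i.i.d.\ with law $\rho$.
\end{Definition}

Thus $b=0$ is the online problem and $b=n$ the offline one. Policies may depend on $n$, $\rho$ and $c$.

We use the notation
\[
L=\log n,\qquad\Lambda=L^4,\qquad\bar s=\max(s,1),\qquad\ell(u)=\log\min\Big(u,\frac{u^2}{\bar s^2}\Big)\quad(u\ge\bar s).
\]
Constants $C$ depend only on $(D,\rho,c)$, and constants $C_\eps$ may also depend on $\eps$. The phrase ``$n$ large'' refers to a threshold depending only on $(D,\rho,c,\eps)$. In particular, all estimates are uniform in $s$ and $b$. The main term in our results is
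\begin{equation}\label{K}
K(n,s,b)=\frac1{4\pi}\int_{\bar s+b}^n\frac{\ell(u)}u\,du,
\end{equation}
with $K=0$ if $\bar s+b>n$. On $[\bar s,2n]$ we have $0\le\ell\le2L$ and $0\le\ell'(u)\le2/u$. Comparing sums with integrals therefore gives, for $n$ large,
\begin{equation}\label{sums}
\sum_{\Lambda(\bar s+b)\le m\le n}\frac{\ell(m)}{4\pi m}\ge K-CL\log L,\qquad\sum_{m=b+1}^n\frac{\ell(m+s)}{4\pi(m+s)}\le K+CL.
\end{equation}

\begin{Remark}
{\rm The following picture explains \eqref{K}, and is not used in the proofs. Suppose that $m\gg s$ requests remain. A region of area $v$ carries an imbalance of order $\sqrt{mv}$ and contains about $sv$ spare servers. So imbalances must be corrected for $1/m\le v\le\min(1,m/s^2)$. In the plane all these scales contribute equally to the cost, and $\ell(m)$ is the logarithmic length of this range.}
\epR
\end{Remark}

\section{Martingale prices and the lower bound}\label{S:lower}

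In this section the law of the servers is arbitrary. For a continuous function $f$ on $\bar D$, thought of as a price, let
\[
f^c(x)=\min_{y\in\bar D}\{c(x,y)+f(y)\}.
\]

\begin{Proposition}\label{P:dual}
Let $h_1,\dots,h_n$ be continuous functions on $\bar D\times\bar D$ such that $\int h_j(x,y)\rho(x)\,dx=0$ for all $j$ and $y$. Set $f_t(y)=\sum_{j\le t\wedge n}h_j(X_j,y)$. Then every policy satisfies
\[
J(\iota)\ge\sum_{t=1}^n\E\big[f_{t+b}^c(X_t)\big]-s\,\E\Big[\max_{\bar D}|f_n|\Big].
\]
\end{Proposition}
\textbf{Proof.}
Let $Z_t=Y_{\iota_t}$. By definition, $c(X_t,Z_t)\ge f^c_{t+b}(X_t)-f_{t+b}(Z_t)$. For $j>t+b$ the request $X_j$ is independent of $Z_t$, so $\E[f_{t+b}(Z_t)]=\E[f_n(Z_t)]$. Exactly $s$ servers stay unmatched, whence
\[
\sum_{t=1}^nf_n(Z_t)\le\sum_{i=1}^{n+s}f_n(Y_i)+s\max_{\bar D}|f_n|.
\]
Finally $\E[f_n(Y_i)]=0$, since the servers are independent of the requests.
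\ep

\begin{Theorem}\label{T:lower}
For every $\eps>0$ and $n$ large, every law of the servers and every policy satisfy
\[
J(\iota)\ge(1-\eps)\,|D|_c\,K(n,s,b)-C_\eps L\log L .
\]
\end{Theorem}
\textbf{Proof.}
We may assume that $\eps$ is small. The proof has four steps.

\vspace{2mm}

\noindent\textbf{Step I.} \emph{Choice of the prices.} Let $M=\Lambda(\bar s+b)$. Throughout the proof, $m$ ranges over the integers in $[M,n]$. Put
\[
\sigma_m=\frac\Lambda m,\qquad\tau_m=\min\Big(1,\frac m{\bar s^2}\Big),\qquad g_m(z)=\int_{\sigma_m}^{\tau_m}p_u(z)\,du,\qquad p_u(z)=\frac{e^{-|z|^2/(4u)}}{4\pi u}.
\]
Since $m\ge M$, we have $\sigma_m\le\tau_m\le1$. Moreover
\[
0\le g_m\le g_m(0)=\frac{\ell(m)-\log\Lambda}{4\pi}=:\gamma_m .
\]
From $-\Delta g_m=p_{\sigma_m}-p_{\tau_m}$ we get
\begin{equation}\label{energy}
\int_{\R^2}|\nabla g_m|^2=\int_{\R^2}g_m\,(p_{\sigma_m}-p_{\tau_m})\le\gamma_m .
\end{equation}
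For $x\in\bar D$ and $y\in\R^2$, define
\[
k_m(x,y)=\frac{\sqrt{\det A(x)}}{\rho(x)}\;g_m\big(B(x)(y-x)\big),\qquad\bar k_m(y)=\int_Dk_m(x,y)\rho(x)\,dx .
\]
Let $m_j=n-j+1$. We apply Proposition \ref{P:dual} with
\[
h_j(x,y)=\frac2{m_j}\big(k_{m_j}(x,y)-\bar k_{m_j}(y)\big)\quad\text{if }m_j\ge M,\qquad h_j=0\quad\text{otherwise}.
\]
The resulting prices $f_t$ are smooth functions on $\R^2$.

For $r=0,1,2,3$, differentiation of the heat kernel gives $|\nabla_y^rk_m(x,y)|\le G_{m,r}(y-x)$, where
\[
G_{m,r}(z)=C\int_{\sigma_m}^{\tau_m}u^{-1-r/2}e^{-|z|^2/(Cu)}\,du .
\]
The integrand has $L^p(\R^2)$ norm $Cu^{-1-r/2+1/p}$. By Minkowski's inequality,
\begin{gather}
\|G_{m,0}\|_\infty\le CL,\qquad\|G_{m,0}\|_2^2\le C\tau_m,\qquad\|G_{m,0}\|_1+\|G_{m,1}\|_1\le C,\label{G0}\\
\|G_{m,r}\|_\infty+\|G_{m,r}\|_2^2\le\frac{Cm}\Lambda\quad(r=1,2),\qquad\|G_{m,3}\|_\infty\le Cm^{3/2}.\label{G1}
\end{gather}
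Integrating over all $u>0$, we also have $G_{m,1}(z)\le C/|z|$.

\vspace{2mm}

\noindent\textbf{Step II.} \emph{The prices are uniformly flat.} Fix a closed disc containing $\bar D$, and let $\|\cdot\|$ be the supremum norm on it. By \eqref{G0}--\eqref{G1}, we always have
\begin{equation}\label{crude}
\|f_t\|\le CL^2,\qquad\|\nabla f_t\|+\|\nabla^2f_t\|\le Cn,\qquad\|\nabla^3f_t\|\le Cn^{3/2}.
\end{equation}
We use Bernstein's inequality in the following form. If $S$ is a sum of independent centered variables bounded by $H$, with total variance at most $v$, then
\begin{equation}\label{bern}
\P\big(|S|>C(\sqrt{vL}+HL)\big)\le2n^{-8}.
\end{equation}
Fix $t$ and $y$. By \eqref{G1}, inequality \eqref{bern} applies to each entry of $\nabla f_t(y)$ and $\nabla^2f_t(y)$ with
\[
H=\frac C\Lambda,\qquad v=\sum_m\frac C{m\Lambda}\le\frac{CL}\Lambda .
\]
By \eqref{G0}, it applies to $f_n(y)$ with
\[
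H=\frac{CL}M\le\frac C{L^3\bar s},\qquad v=\sum_m\frac{C\tau_m}{m^2}\le\frac{CL}{\bar s^2}.
\]
Take a union bound over $t\le n$ and over an $n^{-2}$-net of the disc with at most $Cn^4$ points. Then use \eqref{crude} to pass from the net to the disc. We obtain an event $\Ec$, with $\P(\Ec^c)\le Cn^{-3}$, on which
\begin{equation}\label{flat}
\max_t\big(\|\nabla f_t\|+\|\nabla^2f_t\|\big)\le\delta:=\frac CL,\qquad\|f_n\|\le\frac{CL}{\bar s}.
\end{equation}
Together with \eqref{crude}, this yields
\begin{equation}\label{left}
s\,\E\|f_n\|\le CL .
\end{equation}

\vspace{2mm}

\noindent\textbf{Step III.} \emph{Expansion of $f_t^c$.} We claim that on $\Ec$, for $n$ large, each $f=f_t$ satisfies
\begin{equation}\label{ctrans}
f^c(x)\ge f(x)-\frac{1+\eps}4\big|B(x)^{-1}\nabla f(x)\big|^2,\qquad x\in\bar D .
\end{equation}
By {\bf (A2)}, there is $r_\eps>0$ such that $c(x,y)\ge(1+\eps/2)^{-1}|B(x)(y-x)|^2$ for $|y-x|\le r_\eps$. For such $y$, and $n$ large, Taylor's formula and \eqref{flat} give
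\[
c(x,y)+f(y)\ge f(x)+\nabla f(x)\cdot(y-x)+\frac{|B(x)(y-x)|^2}{1+\eps}.
\]
The minimum of the right-hand side over $y\in\R^2$ is the right-hand side of \eqref{ctrans}. If $|y-x|>r_\eps$, then
\[
c(x,y)\ge c_0r_\eps|y-x|\ge\delta|y-x|\ge f(x)-f(y)
\]
for $n$ large. This proves the claim.

Outside $\Ec$ we use $f^c(x)\ge f(x)-CL^2$, which follows from \eqref{crude}. Proposition \ref{P:dual} and \eqref{left} now give
\begin{equation}\label{two}
J(\iota)\ge\sum_{t=1}^n\E\big[f_{t+b}(X_t)\big]-\frac{1+\eps}4\sum_{t=1}^n\E\big|B(X_t)^{-1}\nabla f_{t+b}(X_t)\big|^2-CL .
\end{equation}

\vspace{2mm}

\noindent\textbf{Step IV.} \emph{Computation of the two sums.} Let $\Sigma=\sum_m\gamma_m/m$. In $\E[f_{t+b}(X_t)]$, only the term $j=t$ contributes. We have $\int k_m(x,x)\rho(x)\,dx=|D|_c\gamma_m$, and $|\bar k_m|\le C$ by \eqref{G0}. Therefore
\begin{equation}\label{lin}
\sum_{t=1}^n\E\big[f_{t+b}(X_t)\big]\ge2|D|_c\,\Sigma-CL .
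\end{equation}

For the second sum, condition on $X_t$. The terms $j\ne t$ of $\nabla f_{t+b}(X_t)$ are then independent and centered. The term $j=t$ is deterministic. It is bounded by $C/m_t$, because $\nabla g_m(0)=0$ and $|\nabla\bar k_m|\le C$. Bounding variances by second moments, we get
\[
\frac14\,\E\big|B(X_t)^{-1}\nabla f_{t+b}(X_t)\big|^2\le\frac C{m_t^2}+\sum_{j\le(t+b)\wedge n,\ m_j\ge M}\frac{I_{m_j}}{m_j^2},
\]
where
\[
I_m=\int_D\int_D\big|B(y)^{-1}\nabla_yk_m(x,y)\big|^2\rho(x)\rho(y)\,dx\,dy .
\]
After decreasing $r_\eps$, we have $|B(y)^{-1}B(x)|_{\rm op}^2\,\rho(y)\le(1+\eps)\rho(x)$ for $|y-x|\le r_\eps$. For $|y-x|>r_\eps$, the integrand of $I_m$ is bounded by $C_\eps$, since $G_{m,1}(z)\le C/|z|$. Hence, by a change of variables and \eqref{energy},
\[
I_m\le(1+\eps)\int_D\det A(x)\int_{\R^2}\big|(\nabla g_m)(B(x)z)\big|^2dz\,dx+C_\eps\le(1+\eps)|D|_c\gamma_m+C_\eps .
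\]
An index $j$ with $m_j\ge M$ occurs for at most $m_j+b\le(1+1/\Lambda)m_j$ values of $t$. Summing over $t$,
\begin{equation}\label{quad}
\frac14\sum_{t=1}^n\E\big|B(X_t)^{-1}\nabla f_{t+b}(X_t)\big|^2\le(1+\eps)\Big(1+\frac1\Lambda\Big)|D|_c\,\Sigma+C_\eps L .
\end{equation}
Inserting \eqref{lin} and \eqref{quad} in \eqref{two} gives $J(\iota)\ge(1-4\eps)|D|_c\Sigma-C_\eps L$ for $n$ large. By \eqref{sums}, $\Sigma\ge K-CL\log L$. It remains to replace $\eps$ by $\eps/4$.
\ep

\section{A policy attaining the lower bound}\label{S:upper}

From now on the servers are i.i.d.\ with law $\rho$. Let $\Tc_c(\mu,\nu)$ be the optimal transport cost from $\mu$ to $\nu$ for the cost $c$. For a set $Q\subset D$ of positive measure, let $\rho_Q$ be $\rho$ conditioned on $Q$, and let
\[
e_Q(N)=\E\,\Tc_c\Big(\rho_Q,\frac1N\sum_{i=1}^N\delta_{\xi_i}\Big),\qquad\xi_1,\dots,\xi_N\text{ i.i.d.\ with law }\rho_Q .
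\]
We agree that $Ne_Q(N)=0$ for $N=0$.

Fix $\eps\in(0,1)$. Lemma \ref{L:offline} in the Appendix splits $D$ into parallelograms $Q_1,\dots,Q_q$ and a small remainder $Q_0$. Let $\Pc_0=\{D\}$. For $j\ge1$, let $\Pc_j$ consist of $Q_0$ and of the $4^{j-1}$ congruent dyadic pieces of each of $Q_1,\dots,Q_q$. These partitions are nested. We ignore the boundaries of the cells, which are null sets. By {\bf (A1)}, every $Q\in\Pc_j$ satisfies
\begin{equation}\label{mass}
\rho(Q)\ge4^{-j}/C_\eps,\qquad\text{and}\qquad\rho(Q)\le C4^{-j}\ \text{ if }Q\ne Q_0 .
\end{equation}
Lemma \ref{L:offline} has the following consequence. Let $\lambda\ge0$, and let $(N_Q)_{Q\in\Pc_j}$ be integers in $[0,2n]$ with $N_Q\le e^\lambda$ for $Q\ne Q_0$. Then, for every $j\ge0$,
\begin{equation}\label{cells}
\sum_{Q\in\Pc_j}N_Q\,e_Q(N_Q)\le\frac{|D|_c}{4\pi}\lambda+C\eps L+C_\eps .
\end{equation}

We number the steps backwards. At step $m=n,n-1,\dots,1$ there are $m$ unmatched requests, the current one included, and $m+s$ free servers. Define
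\[
j(m)=\max\Big\{j\ge0:\ j=0\ \text{ or }\ 4^j\le\frac{s^2}{\Lambda(m+s)}\Big\}.
\]
This level increases as $m$ decreases, and it never exceeds $L$. For $Q\in\Pc_{j(m)}$, let $N_Q(m)$ be the number of free servers in $Q$ at the start of step $m$.

\begin{Definition}\label{D:policy}
The policy $\iota^\eps$ acts as follows.
\begin{itemize}
\item At a step $m>b$, let $Q\in\Pc_{j(m)}$ be the cell of the current request. Take an optimal plan, chosen measurably, from $\rho_Q$ to the uniform measure on the free servers in $Q$. Draw the server from the conditional law of this plan given the position of the request.
\item If $b\ge1$, all remaining requests are visible at step $b$. In each cell $Q\in\Pc_{j(b)}$, match the $R_Q$ remaining requests optimally to the $R_Q$ free servers of $Q$ with the smallest labels.
\end{itemize}
If a cell lacks the required servers, the policy is said to fail, and it completes the matching arbitrarily.
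\end{Definition}

The first rule is Fair-Bias \cite{GGPW} restricted to a cell, and the next lemma adapts its basic invariance property. Let $\Gc_m$ be generated by the cells of the requests of the steps $m'>m$, the labels matched to them, and the cells of the servers that are free at the steps $m'\ge m$. At step $m'$, cells are taken in $\Pc_{j(m')}$. No positions inside cells are recorded.

\begin{Lemma}\label{L:inv}
Let $m\ge\max(b,1)$. On the event that no failure occurs before step $m$, and conditionally on $\Gc_m$, the free servers are independent, each with the law $\rho_Q$ of its cell $Q$. They are also independent of the $m$ unmatched requests, which are i.i.d.\ with law $\rho$.

Moreover, when a cell $\hat Q$ containing $N$ free servers is subdivided, the number of them lying in a subcell $Q$ is binomial with parameters $N$ and $\rho(Q)/\rho(\hat Q)$, given the cells and labels recorded so far.
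\end{Lemma}
\textbf{Proof.}
Before step $n$, the product structure holds for the partition $\Pc_0$. Revealing the subcells of independent points preserves this structure, with $\rho_{\hat Q}$ replaced by the law of the relevant subcell. It also gives the binomial laws.

Now consider a step $m>b$, and condition on $\Gc_m$ and on the positions of all free servers. The request falls in $Q$ with probability $\rho(Q)$, and then has law $\rho_Q$. If $N_Q(m)\ge1$, the chosen label is uniform among the $N_Q(m)$ candidates, because the second marginal of the plan is uniform. So the conditional law of the pair (cell, label) depends on $\Gc_m$ only. Revealing this pair therefore does not change the conditional law of the positions of the free servers. The later requests have not been used. The claim follows by induction.
\ep

\begin{Lemma}\label{L:count}
For $n$ large, the following holds with probability at least $1-n^{-2}$. The policy does not fail, and for all $m\ge\max(b,1)$ and $Q\in\Pc_{j(m)}$,
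\begin{equation}\label{count}
\big|N_Q(m)-\rho(Q)(m+s)\big|\le\delta_n\,\rho(Q)\,s,\qquad\delta_n=C_\eps L^{-1/2}.
\end{equation}
\end{Lemma}
\textbf{Proof.}
While $j(m)=0$, we have $N_D(m)=m+s$ and failure is impossible. Group the other steps into phases on which $j(m)$ is constant. There are at most $L$ phases, and $s\ge1$ if there is any. Put
\[
d_Q(m)=\frac{N_Q(m)-\rho(Q)(m+s)}{\rho(Q)s}.
\]
Consider a phase of level $j$ starting at step $m_*$, and a cell $Q\in\Pc_j$. By \eqref{mass} and the definition of $j(m_*)$,
\[
\rho(Q)\ge\frac{\Lambda(m_*+s)}{C_\eps s^2}.
\]
Let $\mu=\rho(Q)(m_*+s)$. By \eqref{bern}, with probability at least $1-2n^{-8}$, a binomial variable with mean at most $2\mu$ deviates from its mean by at most
\begin{equation}\label{dev}
C\big(\sqrt{L\mu}+L\big)\le C_\eps\Big(\sqrt{L/\Lambda}+L/\Lambda\Big)\rho(Q)s\le\eta\,\rho(Q)s,\qquad\eta=C_\eps L^{-3/2}.
\end{equation}
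We apply this to three kinds of variables.
\begin{enumerate}
\item The count $N_Q(m_*)$. Let $\hat Q\supset Q$ be the cell of the previous partition, and suppose that no failure has occurred and that $|d_{\hat Q}(m_*)|\le1$. By Lemma \ref{L:inv}, $N_Q(m_*)$ is conditionally binomial with mean $N_{\hat Q}(m_*)\rho(Q)/\rho(\hat Q)\le2\mu$. Then \eqref{dev} reads $|d_Q(m_*)-d_{\hat Q}(m_*)|\le\eta$.
\item The number of requests falling in $Q$ during any initial segment of the phase. Each of them removes one server from $Q$. So \eqref{dev} says that $d_Q$ moves by at most $\eta$ during the phase, up to and including the removal at its last step.
\item The number $R_Q$, if $b\ge1$ and the phase contains step $b$. Here \eqref{dev} gives $R_Q\le\rho(Q)(b+\eta s)$.
\end{enumerate}
Each partition in use has at most $C_\eps n$ cells, so at most $C_\eps n^2$ variables are involved. Stop at the first violation of \eqref{dev}, and take a union bound. Outside an event of probability $n^{-2}$, induction over the steps gives $|d_Q(m)|\le2L\eta=:\delta_n$ throughout. For $n$ large we have $\delta_n+\eta\le1/2$. Hence every cell is nonempty at every step considered, and $R_Q\le N_Q(b)$. So no failure occurs.
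\ep

\begin{Theorem}\label{T:upper}
For every $\eps\in(0,1)$ and $n$ large,
\[
J(\iota^\eps)\le|D|_c\,K(n,s,b)+C\eps L^2+C_\eps L^{3/2}.
\]
\end{Theorem}
\textbf{Proof.}
Let $\Ec_m\in\Gc_m$ be the event that no failure occurs before step $m$ and that \eqref{count} holds at step $m$. The cost $c$ is bounded. By Lemma \ref{L:count}, the complements of these events, and a failure at step $b$, contribute at most $C/n$ in total.

\vspace{2mm}

\noindent\emph{The steps $m>b$.} Write $N_Q=N_Q(m)$ and $j=j(m)$. On $\Ec_m$ we have $N_Q\ge(1-\delta_n)\rho(Q)(m+s)$. By Lemma \ref{L:inv}, the expected cost of step $m$ given $\Gc_m$ is
\begin{equation}\label{step}
\sum_{Q\in\Pc_j}\rho(Q)\,e_Q(N_Q)\le\frac1{(1-\delta_n)(m+s)}\sum_{Q\in\Pc_j}N_Q\,e_Q(N_Q).
\end{equation}
We always have $N_Q\le m+s$. Suppose that $s\ge1$ and $Q\ne Q_0$. By maximality of $j$, we have $4^{j+1}>s^2/(\Lambda(m+s))$. With \eqref{mass} and \eqref{count}, this gives
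\[
N_Q\le C4^{-j}(m+s)\le C\Lambda\,\frac{(m+s)^2}{s^2}.
\]
Thus, for every $s\ge0$, we may apply \eqref{cells} with $\lambda=\ell(m+s)+C\log L$. The right-hand side of \eqref{step} is then at most
\[
\frac{1+2\delta_n}{m+s}\Big(\frac{|D|_c}{4\pi}\,\ell(m+s)+C\eps L+C_\eps\log L\Big).
\]
By \eqref{sums} and $K\le L^2$, the sum over $b<m\le n$ is at most $|D|_cK+C\eps L^2+C_\eps L^{3/2}$.

\vspace{2mm}

\noindent\emph{The last $b$ steps.} Condition on $\Gc_b$ and on the cells of the remaining requests, and suppose that there is no failure. In each cell $Q$ we match two independent samples of size $R_Q$ from $\rho_Q$. By Birkhoff's theorem, the optimal cost is $R_Q$ times the transport cost between their empirical measures. Use \eqref{comp} and the triangle inequality for the quadratic Wasserstein distance $W_2$, passing through $\rho_Q$. The expected cost in $Q$ is at most $(4c_1/c_0)R_Qe_Q(R_Q)$. By \eqref{cells} with $\lambda=L$, the sum over all cells is at most $CL+C_\eps$.
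\ep

\section{Sharp asymptotics of the value}\label{S:main}

\begin{Theorem}\label{T:main}
Under {\bf (A1)}--{\bf (A2)}, as $n\to\infty$ and uniformly in $0\le s,b\le n$,
\[
V(n,s,b)=|D|_c\,K(n,s,b)+o(\log^2n).
\]
In particular, if $\log(1+s)/\log n\to a$ and $\log(1+b)/\log n\to\beta$, then
\[
\frac{V(n,s,b)}{\log^2n}\ \longrightarrow\ |D|_c\,\kappa(a,\beta),\qquad\kappa(a,\beta)=\frac1{4\pi}\int_{\max(a,\beta)}^1\min\big(v,2(v-a)\big)\,dv .
\]
\end{Theorem}
\textbf{Proof.}
Combine Theorems \ref{T:lower} and \ref{T:upper}, letting $n\to\infty$ and then $\eps\to0$. The second statement follows by substituting $u=n^v$ in \eqref{K}.
\ep

\vspace{3mm}

When only one of the two resources is present, the formula reads
\[
\kappa(a,0)=\begin{cases}\dfrac{1-2a^2}{8\pi},&0\le a\le\frac12,\\[3mm]\dfrac{(1-a)^2}{4\pi},&\frac12\le a\le1,\end{cases}\qquad\qquad\kappa(0,\beta)=\frac{1-\beta^2}{8\pi}.
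\]
For $a\le1/2$, having $n^a$ spare servers is therefore worth as much, at leading order, as seeing $n^{\sqrt2\,a}$ requests ahead.

\begin{Corollary}
Let $c(x,y)=|x-y|^2$. Then
\[
V(n,0,0)\sim\frac{|D|}{8\pi}\log^2n,\qquad\frac{V(n,0,0)}{V(n,0,n)}\sim\frac{\log n}4 .
\]
\end{Corollary}
\textbf{Proof.}
The first statement is the case $a=\beta=0$. The offline optimum satisfies $V(n,0,n)\sim|D|\log n/(2\pi)$ by Theorem 1.2 in \cite{AGT}.
\ep

\begin{Remark}
{\rm For $s=b=0$ we have $j(m)=0$ at all steps, so $\iota^\eps$ is Fair-Bias itself. This policy is thus asymptotically optimal.

At step $m$, the policy SOAR of \cite{CKKZ} adds $m-1$ simulated requests to the current one and solves the offline problem. By exchangeability, the chosen label is uniform, the free servers remain i.i.d., and the step costs $V(m,0,m)/m$ on average. For $c(x,y)=|x-y|^2$, the total is asymptotic to $|D|\log^2n/(4\pi)$, which is twice the optimum.}
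\epR
\end{Remark}

\begin{Remark}
{\rm No placement of the servers improves the constant, since Theorem \ref{T:lower} holds for all of them. Conversely, the constant is attained for any placement whose empirical measure $\mu$ satisfies $nW_2^2(\mu,\rho)=o(\log^2n)$. To see this, draw $n+s$ virtual servers i.i.d.\ from $\rho$. By the triangle inequality and (F1) in the Appendix, they can be paired with the true servers at expected total squared distance $o(\log^2n)$. Then run $\iota^\eps$ on the virtual servers and use the second inequality in \eqref{tri}.}
\epR
\end{Remark}

\vspace{3mm}

\noindent{\bf The case of different demand and supply distributions}

\vspace{2mm}

\noindent In the model of \cite{CKKZ}, the requests have law $\rho$, the $n$ servers $S_1,\dots,S_n$ are i.i.d.\ with another law $\nu$, and matching $x$ to $y$ earns the reward $x\cdot y$. We assume that the Brenier map is regular.

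\vspace{2mm}

\noindent{\bf (A3)} The law $\nu$ is the image of $\rho$ under $\nabla\varphi$, where $\varphi$ is $C^2$ with positive definite Hessian on an open convex set containing $\bar D$.

\vspace{2mm}

By convexity of $\varphi$, the largest mean reward over all couplings of $\rho$ and $\nu$ is $\E[X_1\cdot\nabla\varphi(X_1)]$. The optimal total regret with lookahead $b$ is
\[
{\rm Reg}(n,b)=n\,\E[X_1\cdot\nabla\varphi(X_1)]-\sup_\iota\E\Big[\sum_{t=1}^nX_t\cdot S_{\iota_t}\Big].
\]

\begin{Corollary}\label{C:feature}
Under {\bf (A1)} and {\bf (A3)}, if $\log(1+b)/\log n\to\beta$, then
\[
\frac{{\rm Reg}(n,b)}{\log^2n}\ \longrightarrow\ \frac{1-\beta^2}{16\pi}\int_D\sqrt{\det\nabla^2\varphi(x)}\,dx .
\]
\end{Corollary}
\textbf{Proof.}
The map $\nabla\varphi$ is injective, so $S_i=\nabla\varphi(Y_i)$, where the $Y_i$ are i.i.d.\ with law $\rho$ and are known to the decision maker. The function
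\[
c(x,y)=\varphi(x)-\varphi(y)-\nabla\varphi(y)\cdot(x-y)
\]
satisfies {\bf (A2)} with $A=\frac12\nabla^2\varphi$. Moreover,
\[
x\cdot\nabla\varphi(y)=\varphi(x)+\big(y\cdot\nabla\varphi(y)-\varphi(y)\big)-c(x,y).
\]
Every server is used, so for every policy the first two terms contribute $n\,\E[X_1\cdot\nabla\varphi(X_1)]$ to the expected reward. Hence ${\rm Reg}(n,b)=V(n,0,b)$. Theorem \ref{T:main} applies, with $\sqrt{\det A}=\frac12\sqrt{\det\nabla^2\varphi}$.
\ep

\appendix

\section{Offline estimates on cells}

We use three results of Ambrosio, Goldman and Trevisan \cite{AGT}. Let $O\subset\R^2$ be a bounded connected open set with Lipschitz boundary.
\begin{itemize}
\item[(F1)] (Theorem 1.1.) Let $\psi$ be a H\"older probability density on $O$, bounded away from zero. Let $\mu_N$ be the empirical measure of $N$ i.i.d.\ points with law $\psi$. Then $N\,\E W_2^2(\psi,\mu_N)\sim|O|\log N/(4\pi)$.
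\item[(F2)] (Proposition 2.4.) Let $\alpha\in(0,1]$, and let $\psi$ be a probability density on $(0,1)^2$ with $\|\psi-1\|_{C^\alpha}\le1/2$. Then $\psi$ is the image of Lebesgue measure under a map of the square to itself with Lipschitz constant at most $1+C_\alpha\|\psi-1\|_{C^\alpha}$.
\item[(F3)] (Lemma 2.2, with the Poincar\'e inequality.) If $\psi,\psi'$ are probability densities on $O$ with $\inf\psi>0$, then $W_2^2(\psi,\psi')\le C_O\|\psi-\psi'\|_{L^2}^2/\inf\psi$.
\end{itemize}
The lemma below adapts the localization argument of \cite{BC} and \cite{AGT} to the cost $c$.

\begin{Lemma}\label{L:offline}
For every $\eps\in(0,1)$, there are pairwise disjoint closed parallelograms $Q_1,\dots,Q_q\subset D$ with the following properties. Let $Q_0=D\setminus\bigcup_{i\ge1}Q_i$. For all $N\ge1$,
\begin{itemize}
\item[\rm(i)] $Ne_{Q_0}(N)\le\eps\log N+C_\eps$;
\item[\rm(ii)] $Ne_Q(N)\le|Q|_c\big(\frac{1+\eps}{4\pi}\log N+C_\eps\big)$ for every dyadic piece $Q$, of any generation, of any $Q_i$ with $i\ge1$;
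\item[\rm(iii)] $Ne_D(N)\le\big(\frac{|D|_c}{4\pi}+C\eps\big)\log N+C_\eps$.
\end{itemize}
\end{Lemma}
\textbf{Proof.}
Let $\eps'=\eps/100$, and let $\delta>0$ be small in terms of $\eps$.

\vspace{2mm}

\noindent\textbf{Step I.} \emph{The decomposition.} Consider the parallelograms $z+rB(z)^{-1}[-\frac12,\frac12]^2$, with $z\in D$ and $r>0$, that are contained in $D$ and have diameter at most $\delta$. They have bounded eccentricity. By Vitali's covering theorem, finitely many disjoint ones $Q_1,\dots,Q_q$ leave a remainder with $|Q_0|\le\eps/c_1$. They are disjoint compact convex subsets of $D$, so $Q_0$ is a connected open set with Lipschitz boundary. Then (i) follows from \eqref{comp} and (F1).

\vspace{2mm}

\noindent\textbf{Step II.} \emph{Dyadic pieces.} Let $Q$ be a dyadic piece of a parallelogram $Q_i$ with center $z$. Then $Q=\Phi([0,1]^2)$ for a map $\Phi(u)=x_0+r'B(z)^{-1}u$, and $|Q|=r'^2/\sqrt{\det A(z)}$. For $\delta$ small, {\bf (A2)} gives
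\[
c(\Phi(u),\Phi(v))\le(1+\eps')\,r'^2|u-v|^2,\qquad r'^2\le(1+\eps')|Q|_c .
\]
The pull-back $\psi$ of $\rho_Q$ to the unit square satisfies $\|\psi-1\|_{C^\alpha}\le C\delta^\alpha$, where $\alpha$ is the H\"older exponent of $\rho$. For $\delta$ small, (F2) shows that $\psi$ is the image of Lebesgue measure under a $(1+\eps')$-Lipschitz map. Push an optimal plan for a uniform sample forward by this map, and then by $\Phi$. Using (F1) for the uniform law on the square, we obtain
\[
Ne_Q(N)\le(1+\eps')^4\,|Q|_c\Big(\frac{1+\eps'}{4\pi}\log N+C_\eps\Big).
\]
This proves (ii).

\vspace{2mm}

\noindent\textbf{Step III.} \emph{The whole domain.} Let $\mu_N$ be the empirical measure of $N$ i.i.d.\ points with law $\rho$. Let $N_i$ be the number of these points in $Q_i$, and set $\rho'=\sum_{i=0}^q(N_i/N)\rho_{Q_i}$. Gluing two optimal plans and using the first inequality in \eqref{tri}, we get
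\[
\Tc_c(\rho,\mu_N)\le(1+\eps)\Tc_c(\rho',\mu_N)+C_\eps W_2^2(\rho,\rho').
\]
Given the counts, the points in $Q_i$ are i.i.d.\ with law $\rho_{Q_i}$. Transporting within each $Q_i$ and using (i)--(ii),
\[
N\,\E\,\Tc_c(\rho',\mu_N)\le\sum_{i=0}^q\E\big[N_ie_{Q_i}(N_i)\big]\le\Big(\frac{(1+\eps)|D|_c}{4\pi}+\eps\Big)\log N+C_\eps .
\]
Finally, each $N_i$ is binomial with mean $N\rho(Q_i)$, so (F3) gives
\[
\E W_2^2(\rho,\rho')\le C\sum_{i=0}^q\E\Big(\frac{N_i}{N\rho(Q_i)}-1\Big)^2\le\frac{C_\eps}N .
\]
The last three displays prove (iii).
\ep

\end{document}
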